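\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[hidelinks]{hyperref}
\newcommand{\dens}{\mathrm{d}}
\newcommand{\ldens}{\underline{\mathrm{d}}}
\newcommand{\tdens}{\underline{\mathrm{d}}_{\mathrm{Tab}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title[Density theorems for lattice points]{The density theorems of Kneser and Mann for sets of lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

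\begin{abstract}
We prove Kneser's theorem on lower asymptotic density in every dimension, for the density of sets of lattice points introduced by Freedman in 1969: if $A,B\subseteq\Z^d$ satisfy $\ldens(A+B)<\ldens(A)+\ldens(B)$, then $A+B$ is periodic on a translate of the positive orthant. The same holds for Bulinski's tableau density. Both results follow from a finite theorem whose constants do not depend on the scale.

These densities are computed on unions of boxes with a corner at the origin. We show that Kneser's theorem is false for $d\geq2$ if one uses single boxes, or unions of any fixed number of boxes. This addresses a question of Ackelsberg and Richter.

We also prove an asymptotic form of Mann's $\alpha+\beta$ theorem in $\N^d$, and show that Mann's fundamental inequality fails in $\N^3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser's density theorem}

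Write $\N=\{0,1,2,\dots\}$. The \emph{sumset} of $A,B\subseteq\Z^d$ is $A+B:=\{a+b:a\in A,\ b\in B\}$. If $E$ is a union of $n$ cosets of a subgroup of $\Z^d$ of index $k$, we put $\dens(E):=n/k$. For $A\subseteq\Z$, let $\ldens(A):=\liminf_{n\to\infty}|A\cap[0,n)|/n$. Kneser proved that only congruences can prevent $\ldens$ from being superadditive.

\begin{theorem}[\cite{Kneser53}]\label{th:Kneser}
If $A,B\subseteq\Z$ are nonempty and $\ldens(A+B)<\ldens(A)+\ldens(B)$, then for some $H=k\Z$ with $k\geq1$, the set $A+B$ contains every large element of $A+B+H$, and $\ldens(A+B)=\dens(A+H)+\dens(B+H)-\dens(H)$.
\end{theorem}

In \cite[\S1]{Kneser56} he pointed out that nothing comparable was known in several dimensions. The resulting problem is recorded by Griesmer \cite[Problem 1]{Griesmer} and, for the plane, by Ackelsberg and Richter \cite[Question 16.4]{AR}.

\begin{problem}\label{prob}
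Does Theorem \ref{th:Kneser} hold for lower asymptotic density in dimension $d\geq2$?
\end{problem}

The closest earlier result is that of Griesmer \cite{Griesmer}, which builds on work of Bihani and Jin \cite{BJ,Jin} on upper Banach density. He shows that if $\ldens_{\mathbf F}(A+B)<\ldens_{\mathbf F}(A)+\ldens_{\mathbf F}(B)$ along an arbitrary F{\o}lner sequence $\mathbf F$, then $A+B$ agrees with a periodic set up to density zero along a second F{\o}lner sequence, made of subsets of some of the terms of $\mathbf F$. This does not describe $A+B$ elsewhere, and, as he notes, it does not imply Theorem \ref{th:Kneser}.

We show that the answer to Problem \ref{prob} is yes when the intervals $[0,n)$ are replaced by initial segments of the partial order on $\N^d$, and no when they are replaced by boxes.

\subsection{Lower densities of sets of lattice points}

We order $\Z^d$ coordinatewise. A \emph{box} is a set $[0,N):=\prod_i\{0,\dots,N_i-1\}$, and $N_1,\dots,N_d$ are its \emph{sides}. A \emph{downset} is a finite union of boxes. Equivalently, it is a finite set $F\subseteq\N^d$ such that $0\leq x\leq y\in F$ implies $x\in F$.

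\begin{definition}
Let $\mathcal F(n)$ be the family of nonempty finite unions of boxes whose sides are all at least $n$, and let $\mathcal F_L(n)$ consist of the unions of at most $L$ such boxes. For $A\subseteq\Z^d$ put
\[
\ldens(A):=\lim_{n\to\infty}\inf_{F\in\mathcal F(n)}\frac{|A\cap F|}{|F|},\qquad
\ldens_L(A):=\lim_{n\to\infty}\inf_{F\in\mathcal F_L(n)}\frac{|A\cap F|}{|F|},
\]
and $\tdens(A):=\inf_L\ldens_L(A)$.
\end{definition}

The density $\ldens$ is a form of Freedman's asymptotic density \cite{Freedman69}. The \emph{tableau density} $\tdens$ was introduced for $d=2$ by Bulinski \cite{Bulinski}, who proved Pl\"unnecke's inequality for it, and $\ldens_1$ is the lower density over boxes. We have $\ldens\leq\tdens\leq\ldens_1$, and all three are the usual lower density when $d=1$.

A line parallel to an axis which meets a set $F\in\mathcal F(n)$ meets it in an interval of at least $n$ points. Hence all these densities are translation invariant and agree with $\dens$ on periodic sets.

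Our main result recovers the whole conclusion of Theorem \ref{th:Kneser}.

\begin{theorem}\label{th:Main}
Let $d\geq1$, and let $A,B\subseteq\Z^d$ be nonempty sets with
\[
\ldens(A+B)<\ldens(A)+\ldens(B).
\]
Then there are a finite index subgroup $H\leq\Z^d$ and an $n_0\in\N$ such that
\begin{enumerate}
\item $\ldens(A+B)=\dens(A+B+H)$;
\item $\dens(A+B+H)=\dens(A+H)+\dens(B+H)-\dens(H)$;
\item $A+B$ contains every point of $A+B+H$ whose coordinates are all at least $n_0$.
\end{enumerate}
The same is true with $\tdens$ in place of $\ldens$.
\end{theorem}

\begin{remark}
The theorem extends to any number of summands. If $C=A_1+\dots+A_r$ is nonempty and $\ldens(C)<\sum_j\ldens(A_j)$, then Theorem \ref{th:Main} applies to one of the pairs $(A_1+\dots+A_{j-1},A_j)$. Property (iii) survives the addition of further nonempty sets, with a larger $n_0$, so it holds for $C$.
\end{remark}

\subsection{Boxes are not enough}

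For lower density along the squares $[0,n)^2$ there is an obvious counterexample to Kneser's theorem: the cone $A=\{0\leq x\leq y\}$ satisfies $A+A=A$. The density $\ldens_1$ gives this cone the value $0$. Moreover, if $|A\cap[0,N)|/|[0,N)|$ converges as $\min_iN_i\to\infty$, then $\tdens(A)$ equals the limit, by inclusion--exclusion. So Theorem \ref{th:Main} holds for $\ldens_1$ whenever both summands have a density over boxes. Without that assumption it fails.

\begin{theorem}\label{th:Boxes}
For every $d\geq2$ and $L\geq1$ there is an $A\subseteq\N^d$ such that
\[
\ldens_L(A+A)<\min\{1,2\ldens_L(A)\},
\]
although $A+A+H=\Z^d$ for every finite index subgroup $H\leq\Z^d$.
\end{theorem}

\subsection{A finite form}

For a vector $N$ of positive integers, the \emph{$N$-cells} are the sets $(p_1N_1,\dots,p_dN_d)+[0,N)$ with $p\in\N^d$. An \emph{$N$-staircase} is a nonempty downset which is a union of $N$-cells. Theorem \ref{th:Main} is a consequence of the following statement, in which $q$ and $T$ do not depend on $N$.

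\begin{theorem}\label{th:Finite}
For every $d\geq1$ and $0<\eps<1/2$ there are positive integers $q$ and $T$ with the following property. Let $N$ be a vector of positive multiples of $q$, let $R$ be a $TN$-staircase, and let $A,B\subseteq\N^d$ be nonempty. Suppose that
\begin{enumerate}[(a)]
\item every coset of $q\Z^d$ which meets $A$ also meets $A\cap[0,N)$, and likewise for $B$;
\item $|A\cap F|\geq\alpha|F|$ and $|B\cap F|\geq\beta|F|$ for every $N$-staircase $F\subseteq R$.
\end{enumerate}
Then
\[
|(A+B)\cap R|\geq\bigl(\min\{\alpha+\beta,\ \dens(A+B+q\Z^d)\}-9\eps\bigr)|R|.
\]
\end{theorem}

\subsection{Mann's theorem}

For a downset $F$, write $A(F):=|A\cap F\setminus\{0\}|$. The \emph{Schnirelmann density} of $A\subseteq\N^d$ is
\[
\sigma(A):=\inf\{A(F)/(|F|-1):F\text{ is a downset},\ |F|>1\}.
\]
Suppose $0\in A\cap B$. For $d=1$, Mann \cite{Mann} proved that $\sigma(A+B)\geq\min\{1,\sigma(A)+\sigma(B)\}$. For general $d$, Kvarda \cite{Kvarda63} proved Schnirelmann's weaker bound $\sigma(A)+\sigma(B)-\sigma(A)\sigma(B)$; see also \cite{Nathanson}. Freedman \cite{Freedman66} proved Schur's bound $\sigma(B)/(1-\sigma(A))$ when $\sigma(A)+\sigma(B)<1$. We obtain Mann's bound for the asymptotic density of the sumset.

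\begin{corollary}\label{cor:Mann}
If $A,B\subseteq\N^d$ both contain $0$, then
\[
\ldens(A+B)\geq\min\{1,\sigma(A)+\sigma(B)\}.
\]
\end{corollary}

\begin{proof}
Suppose not. Since $\ldens\geq\sigma$, Theorem \ref{th:Main} applies and gives a subgroup $H$, of index $k$ say. From each coset of $H$ choose the lexicographically least element of $\N^d$. The chosen points form a downset, because the lexicographic order is translation invariant. Thus $k\,\dens(A+H)\geq1+(k-1)\sigma(A)$, and likewise for $B$. Now (i) and (ii) give $k\,\ldens(A+B)\geq1+(k-1)(\sigma(A)+\sigma(B))$, a contradiction.
\end{proof}

We have not been able to decide whether $\ldens(A+B)$ can be replaced by $\sigma(A+B)$ here. Mann deduced his theorem from a ``fundamental'' inequality whose hypothesis concerns only the sum $A(F)+B(F)$. The classical proof of Theorem \ref{th:Kneser} also depends on an inequality of that kind; see \cite[Chapter I]{HR}. The next result shows that the fundamental inequality does not extend to all dimensions.

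\begin{proposition}\label{prop:Mann}
There are sets $A,B\subseteq\N^3$ containing $0$, a downset $R$, and a $\gamma\in(0,1)$ such that $A(F)+B(F)\geq\gamma(|F|-1)$ for every downset $F\subseteq R$, while $(A+B)(R)<\gamma(|R|-1)$.
\end{proposition}

\subsection{Outline}

Section \ref{sec:Tools} collects the results we quote. To prove Theorem \ref{th:Finite} we cut $R$ into cells on which $A$ and $A+B$ are evenly distributed in each residue class. We then show that, below the cells where $A+B$ has many gaps, its density exceeds that of $A$ by about $\beta$ on average.

There are two obstacles. The geometric one is that there is no gain in a cell where $A$ is already full, and there may be none where $A$ is empty. Section \ref{sec:Kvarda} deals with this by matching such cells with distinct cells of a downset, on which $B$ is then forced to be sparse. The arithmetic one is that $A$ may occupy different residue classes in different cells. We deal with this by treating $A$ as absent from a cell unless its classes there generate the whole sumset modulo $q$. The Kemperman--Scherk theorem shows that nothing is lost by doing so.

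The estimates for single cells are in \S\ref{sec:Cells}. Section \ref{sec:Proofs} proves Theorems \ref{th:Finite} and \ref{th:Main}, and \S\ref{sec:Examples} proves Theorem \ref{th:Boxes} and Proposition \ref{prop:Mann}. Theorem \ref{th:Kneser} is not used, so the case $d=1$ derives it from the results of \cite{Griesmer} on invariant means.

\section{Finite groups and invariant means}\label{sec:Tools}

\subsection{Finite groups}

Part (i) of the next theorem is due to Kneser \cite{Kneser53,Kneser56}, and part (ii) to Kemperman and Scherk \cite{Kemperman,Scherk}.

\begin{theorem}\label{th:KS}
Let $I$ and $J$ be nonempty subsets of a finite abelian group.
\begin{enumerate}
\item If $|I+J|<|I|+|J|$ and $H$ is the stabilizer of $I+J$, then $|I+J|=|I+H|+|J+H|-|H|$.
\item Every $k\in I+J$ has at least $|I|+|J|-|I+J|$ representations $k=i+j$ with $i\in I$, $j\in J$. Equivalently, $|J\cup(k-I)|\leq|I+J|$.
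\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Hall}
Let $I,J$ be subsets of a finite abelian group, and suppose $i_0+J\not\subseteq I+J$. Then there is an injection $\phi:I\to(I+J)\setminus(i_0+J)$ with $\phi(i)\in i+J$ for all $i\in I$.
\end{corollary}

\begin{proof}
Take $k\in(i_0+J)\setminus(I+J)$, and note that $i_0\notin I$. For every $I'\subseteq I$, the element $k$ has exactly one representation in $(I'\cup\{i_0\})+J$. By Theorem \ref{th:KS}(ii) this sumset has at least $|I'|+|J|$ elements, so $|(I'+J)\setminus(i_0+J)|\geq|I'|$. Now apply Hall's marriage theorem.
\end{proof}

\subsection{Invariant means}

An \emph{invariant mean} on a discrete abelian group $\Gamma$ is a positive, translation invariant linear functional $m$ on $\ell^\infty(\Gamma)$ with $m(1)=1$. We write $m(A)$ for $m(1_A)$. The invariant means form a weak$^*$-compact convex set, whose extreme points are called \emph{extreme invariant means}.

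\begin{proposition}[Griesmer]\label{prop:Griesmer}
Let $\nu$ be an extreme invariant mean and $m$ an invariant mean on a discrete abelian group $\Gamma$. Let $A,B\subseteq\Gamma$ be nonempty, with $\nu(A)>0$ and
\[
\delta:=\nu(A)+m(B)-\nu(A+B)>0.
\]
Then $\Gamma$ has a subgroup $H$ of index at most $1/\delta$ such that
\[
\nu\bigl((x+b+H)\setminus(A+B)\bigr)=0
\]
whenever $b\in B$ and $\nu(A\cap(x+H))>0$.
\end{proposition}

\begin{proof}
This combines two results of \cite{Griesmer}. Let $\lambda$ be Haar probability measure on the Bohr compactification of $\Gamma$. Theorem 4.1 there gives subsets $\tilde A,\tilde B$ of the compactification with
\[
\lambda(\tilde A)\geq\nu(A),\quad\lambda(\tilde B)\geq m(B),\quad\lambda(\tilde A+\tilde B)\leq\nu(A+B),
\]
such that $\tilde A$ meets every clopen set $W$ with $\nu(A\cap W)>0$. By Kneser's theorem for compact groups \cite[Satz 1]{Kneser56}, the stabilizer $\tilde H$ of $\tilde A+\tilde B$ is open and $\lambda(\tilde H)\geq\delta$. Lemma 5.3 of \cite{Griesmer} says that $B\subseteq\tilde B+\tilde H$, and that $A+B$ contains $(\tilde A+\tilde B+\tilde H)\cap\Gamma$ up to a $\nu$-null set. Take $H=\tilde H\cap\Gamma$.
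\end{proof}

\section{A weighted form of Kvarda's inequality}\label{sec:Kvarda}

The lemma in this section is a weighted variant of an inequality of Kvarda \cite{Kvarda65}, which extends to lattice points a one-dimensional inequality going back to Besicovitch.

For $X\subseteq\N^d$, let $X^\uparrow$ and $X^\downarrow$ denote the sets of points of $\N^d$ lying above, respectively below, some point of $X$. We write $f(S):=\sum_{p\in S}f(p)$, and $r\approx r'$ when $\|r-r'\|_\infty\leq1$.

\begin{lemma}\label{lem:Kvarda}
Let $D$ be a downset and $V\geq0$. Let $h:D\to[0,\infty)$ satisfy $h(F)\leq V|F|$ for every downset $F\subseteq D$. Let $X,Y\subseteq D$, put $M:=X^\uparrow\cap Y^\downarrow$, and suppose that $f:M\to\mathbb R$ satisfies the following for all $p\in M$ and $r\in D$:
\begin{enumerate}
\item $f(p)\leq0$ if $p\notin X\cup Y$;
\item $f(p)\leq V$ if $p\in X\cap Y$;
\item $f(p)\leq h(r)$ if $p\in X\setminus Y$ and $r\approx y-p$ for some $y\in Y$;
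\item $f(p)\leq h(r)$ if $p\in Y\setminus X$ and $r\approx p-x$ for some $x\in X$.
\end{enumerate}
Then $f(M)\leq V|M|$.
\end{lemma}

\begin{proof}
We use induction on $|M|$, the case $M=\varnothing$ being trivial. Replacing $X$ and $Y$ by their intersections with $M$ does not change $M$, so we assume $X,Y\subseteq M$.

\emph{Case 1: there are $x\in X$ and $y\in Y$ with $x\not\leq y$.} Put
\[
X_1:=X\cap\{y\}^\downarrow,\quad X_2:=X\setminus X_1,\quad Y_2:=Y\cap X_2^\uparrow,\quad Y_1:=Y\setminus Y_2,
\]
and $M_i:=X_i^\uparrow\cap Y_i^\downarrow\subseteq M$. Then $x\in X_2$ and $y\in Y_1$. The sets $M_1,M_2$ are disjoint, because $Y_1^\downarrow\cap X_2^\uparrow=\varnothing$.

Every point of $X_1$ lies below $y$, and every point of $Y_1$ lies above a point of $X$, which must belong to $X_1$. Hence $X_1\cup Y_1\subseteq M_1$. Every point of $X_2$ lies below a point of $Y$, which must belong to $Y_2$, so $X_2\cup Y_2\subseteq M_2$. Thus the $M_i$ are nonempty, $X\cap M_i=X_i$ and $Y\cap M_i=Y_i$. Induction gives $f(M_i)\leq V|M_i|$, and $f\leq0$ on the rest of $M$.

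\emph{Case 2: $x\leq y$ for all $x\in X$ and $y\in Y$.} Let $x_1$ and $y_1$ be the least elements of $X$ and $Y$ in the lexicographic order $\preceq$. Put $M':=M\cap\{x_1\}^\uparrow$ and $M'':=M\cap\{y_1\}^\downarrow$. Then $M'-x_1$ and $y_1-M''$ are downsets contained in $D$. Both contain $\{y_1-x_1\}^\downarrow$, which is a translate of $M'\cap M''$. So their union $F$ is a downset with
\[
|F|\leq|M'|+|M''|-|M'\cap M''|\leq|M|.
\]
Define $\pi:X\triangle Y\to F\setminus\{0\}$ by $\pi(x):=y_1-x$ on $X\setminus Y$ and $\pi(y):=y-x_1$ on $Y\setminus X$. Since
\[
y_1-x\preceq y_1-x_1\preceq y-x_1,
\]
the only possible failure of injectivity is $\pi(x_1)=\pi(y_1)$. By (iii) and (iv), we have $f(p)\leq h(r)$ whenever $r\in F$ and $r\approx\pi(p)$.

Suppose first that $X\cap Y=\varnothing$. Take an increasing path of unit steps $0=z_0,z_1,\dots,z_k=y_1-x_1$. Modify $\pi$ by sending $x_1$ to $z_{k-1}$, and by replacing each original value $z_i$ with $0<i<k$ by $z_{i-1}$. The result is an injection into $F$, and no value has moved by more than one step. With (i), this gives $f(M)\leq h(F)\leq V|M|$.

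Otherwise $X\cap Y=\{y_1\}$, and $\pi$ is injective. Take an increasing path of unit steps $0=z_0,\dots,z_k$ ending at a maximal element of $F$, and replace each value $z_i$ of $\pi$ by $z_{i-1}$. The result is an injection into the downset $F\setminus\{z_k\}$. With (i) and (ii), this gives $f(M)\leq V+V(|F|-1)\leq V|M|$.
\end{proof}

\section{Regular cells}\label{sec:Cells}

Fix $d$ and $0<\eps<1/2$. Put $q:=\lceil1/\eps\rceil!$ and $G:=\Z^d/q\Z^d$, and let $\mu$ be the uniform probability measure on $G$. We call the elements of $G$ \emph{classes}, and write $\bar E$ for the image in $G$ of a set $E\subseteq\Z^d$. Throughout this section $A,B\subseteq\Z^d$ are nonempty and $C:=A+B$.

Let $P$ be a translate of a box $[0,\ell)$ whose sides are divisible by $q$. The \emph{profile} of $E$ on $P$ is the function
\[
E_P:G\to[0,1],\qquad E_P(i):=\frac{|E\cap P\cap i|}{|P\cap i|}.
\]
Its integral with respect to $\mu$ is $|E\cap P|/|P|$. For $E=A,B,C$ we denote this integral by $a(P)$, $b(P)$, $c(P)$, respectively. We also put
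\[
I(P):=\{i\in G:A_P(i)>\eps\}.
\]

\begin{definition}
We say that $P$ is \emph{$K$-regular} if $\|E_{P+t}-E_P\|_\infty\leq1/K$ for both $E=A$ and $E=C$, and for all $t\in\Z^d$ with $-K\ell\leq t\leq K\ell$.
\end{definition}

\subsection{Choosing a scale}

The first lemma is a standard energy increment argument.

\begin{lemma}\label{lem:Scale}
For every positive integer $K$ there is a positive integer $T$, depending only on $d$, $\eps$ and $K$, such that the following holds. If $N$ is a vector of positive multiples of $q$ and $R$ is a $TN$-staircase, then there is a positive integer $t$ with $Kt\mid T$ such that all but a proportion $\eps$ of the $tN$-cells in $R$ are $K$-regular.
\end{lemma}

\begin{proof}
Let $S\geq4dK/\eps$ be a multiple of $K$, and put $T:=S^{2J}$, with $J$ to be chosen. For $0\leq j\leq2J$, partition $R$ into the intersections of $S^jN$-cells with classes. Let $g_j:R\to\mathbb R^2$ be the conditional expectation of $(1_A,1_C)$ with respect to this partition and the uniform probability measure on $R$. By orthogonality, $\|g_{2j}-g_{2j+2}\|_2^2\leq2/J$ for some $j<J$. Call the cells of levels $2j$, $2j+1$ and $2j+2$ small, medium and large.

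A large cell consists of $(qS^2)^d$ atoms of level $2j$, all of the same size. So if $J$ is large enough in terms of $d,\eps,K$, then in all but a proportion $\eps/2$ of the large cells we have $|g_{2j}-g_{2j+2}|\leq1/(4K)$ at every point.

Let $Q$ be such a large cell, and let $P\subseteq Q$ be any translate of a medium cell. The small cells contained in $P$ cover all but a proportion $d/S\leq1/(4K)$ of each class in $P$. Hence the profiles of $A$ and $C$ on $P$ are within $1/(2K)$ of those on $Q$. It follows that every medium cell in $Q$ is $K$-regular, except possibly those in the outermost $K$ layers. These form a proportion at most $2dK/S\leq\eps/2$. Take $t:=S^{2j+1}$.
\end{proof}

\subsection{The local inequality}

The next lemma transfers Proposition \ref{prop:Griesmer} to a single regular cell. To make $K$ independent of $\ell$, we apply that proposition in a subgroup of an ultrapower of $\Z^d$, which may be uncountable.

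\begin{lemma}\label{lem:Local}
There is an integer $K\geq1/\eps$, depending only on $d$ and $\eps$, with the following property. Let $P$ be a $K$-regular translate of $[0,\ell)$ and let $\beta\geq0$. Suppose that $B\cap[0,\ell)$ meets every class in $\bar B$, and that $b([0,j\ell))\geq\beta$ for $1\leq j\leq K$. Then
\[
c(P)\geq\min\{a(P)+\beta-2\eps,\ \mu(I(P)+\bar B)-\eps\}.
\]
\end{lemma}

\begin{proof}
Suppose there is a counterexample for every $K\geq1/\eps$. After translating $A$, we may assume that $P=[0,\ell)$ in each. Take the ultraproduct of these counterexamples along a nonprincipal ultrafilter, and keep the same letters for the resulting internal objects. Let $a,c,\beta$ now denote the standard parts of $a(P),c(P),\beta$, and put $I:=I(P)\subseteq G$. Then
\begin{equation}\label{eq:Fail}
c\leq a+\beta-2\eps\qquad\text{and}\qquad c\leq\mu(I+\bar B)-\eps.
\end{equation}
Consider the discrete group
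\[
\Gamma:=\{x\in{}^*\Z^d:-j\ell\leq x\leq j\ell\text{ for some standard }j\}.
\]
Note that $\Gamma/q\Gamma=G$. We regard a bounded internal function as an element of $\ell^\infty(\Gamma)$ by taking its standard part and restricting it to $\Gamma$.

Let $\phi_1,\dots,\phi_n$ be the indicator functions of $C$ and of the sets $A\cap i$ $(i\in G)$, each with its average over $P$ subtracted. By regularity, each $\phi_u$ has infinitesimal average over $x+P$ for every $x\in\Gamma$. We will find an extreme invariant mean $\nu$ on $\Gamma$ with
\begin{equation}\label{eq:Nu}
\nu(\phi_1)=\dots=\nu(\phi_n)=0.
\end{equation}

Choose $t_1,t_2,\dots\in P$ independently and uniformly at random; formally, use Loeb measure on $P^\omega$ with $\omega$ unlimited. For standard $k\geq1$ put
\[
\psi_k(x):=\sum_{u=1}^n\Bigl|\frac1{k^2}\sum_{s=1}^{k^2}\phi_u(x+t_s)\Bigr|^2.
\]
For standard $j\geq1$, let $m_j$ denote the standard part of the average over $[0,j\ell)$. By independence, $\mathbb E\,m_j(\psi_k)\leq n/k^2$. By Fatou's lemma we may fix $t_1,t_2,\dots$ so that $\sum_km_j(\psi_k)$ is bounded along an infinite set of indices $j$.

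Let $m$ be the limit of the $m_j$ along a nonprincipal ultrafilter containing that set. It is a positive, normalized, translation invariant functional on the subspace of $\ell^\infty(\Gamma)$ given by bounded internal functions. By the Hahn--Banach and Markov--Kakutani theorems it extends to an invariant mean on $\Gamma$, which we also call $m$. It satisfies $m(B\cap\Gamma)\geq\beta$ and $\sum_km(\psi_k)<\infty$.

The function $\nu\mapsto\sum_k\nu(\psi_k)$ on the set of invariant means is affine, lower semicontinuous and not identically infinite. Its minimizers therefore form a nonempty closed face, which contains an extreme invariant mean $\nu$. By invariance and the Cauchy--Schwarz inequality, $\sum_u|\nu(\phi_u)|^2\leq\nu(\psi_k)$. The right side tends to $0$ as $k\to\infty$, which proves \eqref{eq:Nu}.

Put $A':=A\cap\Gamma$ and $B':=B\cap\Gamma$. By \eqref{eq:Nu} we have $\nu(A')=a$, $\nu(A'+B')\leq c$, and $\nu(A'\cap i)>0$ for every $i\in I$. By \eqref{eq:Fail}, the set $I$ is nonempty and Proposition \ref{prop:Griesmer} applies to $A',B'$ with $\delta\geq2\eps$. The subgroup it provides has index dividing $q$, so it contains $q\Gamma$. As $B'$ meets every class in $\bar B$, the set $A'+B'$ contains every class in $I+\bar B$ up to a $\nu$-null set. Thus $c\geq\mu(I+\bar B)$, contradicting \eqref{eq:Fail}.
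\end{proof}

\section{Proof of Theorems \ref{th:Finite} and \ref{th:Main}}\label{sec:Proofs}

\subsection{Proof of Theorem \ref{th:Finite}}

Let $q$ be as in \S\ref{sec:Cells}, let $K$ be given by Lemma \ref{lem:Local}, and let $T$ be given by Lemma \ref{lem:Scale} for this $K$. Note that $K\geq2$ and $1/K\leq\eps$. We may assume $\beta\geq0$. Given $A,B,N,R$, let $t$ be as in Lemma \ref{lem:Scale} and put $\ell:=tN$.

Write $P_p$ for the $\ell$-cell with index $p\in\N^d$. The cells in $R$ are indexed by a downset $D$ with $|D|\geq K^d$. We abbreviate $a(P_p)$, $A_{P_p}$, $I(P_p)$ to $a(p)$, $A_p$, $I_p$, and similarly for $B$ and $C=A+B$. Call $p\in D$ \emph{good} if $p\neq0$ and $P_p$ is $K$-regular. At most $2\eps|D|$ indices in $D$ are not good. Define
\begin{align*}
X&:=\{0\}\cup\{p\text{ good}:I_p+\bar B=\bar C\},\\
Y&:=\{p\text{ good}:c(p)<\mu(\bar C)-\eps\}.
\end{align*}
These sets have the following properties, where for $x=0$ we use hypothesis (a).
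\begin{itemize}
\item[(X)] If $x\in X$ and $k\in\bar C$, then $P_x$ contains an element of $A$ whose class lies in $k-\bar B$.
\item[(Y)] If $y\in Y$, then $P_y$ contains a point outside $C$ whose class lies in $\bar C$.
\end{itemize}

Put $V:=\mu(\bar B)-\beta$ and $h(r):=\mu(\bar B)-b(r)$. Then $h\geq0$, and hypothesis (b) gives $h(F)\leq V|F|$ for every downset $F\subseteq D$. In particular $V\geq0$. Put
\[
f(p):=\mu(\bar B)+a(p)-c(p)-3\eps
\]
if $p$ is good, and $f(p):=0$ otherwise. We check the four conditions of Lemma \ref{lem:Kvarda}. They are trivial when $f(p)=0$, so let $p$ be good.

\smallskip
(i) Suppose $p\notin X\cup Y$. Since $I_p+\bar B$ is a proper subset of $\bar C=\bar A+\bar B$, there is an $i_0\in\bar A$ with $i_0+\bar B\not\subseteq I_p+\bar B$. Corollary \ref{cor:Hall} gives $\mu(\bar C)\geq\mu(I_p)+\mu(\bar B)$. As $a(p)\leq\mu(I_p)+\eps$ and $c(p)\geq\mu(\bar C)-\eps$, we get $f(p)\leq0$.

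\smallskip
(ii) Suppose $p\in X\cap Y$. The boxes $[0,j\ell)$ with $1\leq j\leq K$ are $N$-staircases contained in $R$, so Lemma \ref{lem:Local} applies to $P_p$. Since $c(p)<\mu(I_p+\bar B)-\eps$, it gives $c(p)\geq a(p)+\beta-2\eps$. Hence $f(p)\leq V$.

\smallskip
(iii) Suppose $p\in X\setminus Y$ and $r\approx y-p$, where $y\in Y$. By (Y), choose $z\in P_y\setminus C$ with class $k\in\bar C$. The sets $A$ and $z-B$ are disjoint, and $z-P_r=P_p+v$ for some $v$ with $-2\ell\leq v\leq2\ell$. By regularity,
\[
B_r(j)+A_p(k-j)\leq1+\eps\qquad\text{for all }j\in G.
\]
The left side vanishes unless $j\in\bar B\cup(k-\bar A)$. By Theorem \ref{th:KS}(ii), this set has measure at most $\mu(\bar C)$. Integrating, we get
\[
b(r)+a(p)\leq\mu(\bar C)+\eps\leq c(p)+2\eps,
\]
so $f(p)\leq h(r)$.

\smallskip
(iv) Suppose $p\in Y\setminus X$ and $r\approx p-x$, where $x\in X$. Choose $k\in\bar C\setminus(I_p+\bar B)$. By (X) there is a $z\in A\cap P_x$ whose class $i_0$ satisfies $k\in i_0+\bar B$. We have $z+B\subseteq C$, and $z+P_r=P_p+v$ for some $v$ with $-2\ell\leq v\leq2\ell$. By regularity,
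\begin{equation}\label{eq:FromB}
C_p(i_0+j)\geq B_r(j)-\eps\qquad\text{for all }j\in\bar B.
\end{equation}
Let $\phi$ be the injection given by Corollary \ref{cor:Hall} for $I_p$, $\bar B$ and $i_0$. For $i\in I_p$, hypothesis (a) provides an element $w\in B\cap[0,\ell)$ in the class $\phi(i)-i$. Since $A+w\subseteq C$, regularity gives
\begin{equation}\label{eq:FromA}
C_p(\phi(i))\geq A_p(i)-\eps\qquad\text{for all }i\in I_p.
\end{equation}
The classes on the left sides of \eqref{eq:FromB} and \eqref{eq:FromA} are all distinct. Summing, and using $A_p\leq\eps$ outside $I_p$, we get $c(p)\geq b(r)+a(p)-2\eps$. So $f(p)\leq h(r)$.

\smallskip
Since $0\in X$, the set $M$ in Lemma \ref{lem:Kvarda} is the downset $Y^\downarrow$, and the lemma gives $f(M)\leq V|M|$. At an index which is not good, the expression $\mu(\bar B)+a(p)-c(p)-3\eps$ is at most $2$. Therefore
\[
\sum_{p\in M}c(p)\geq\sum_{p\in M}a(p)+(\beta-3\eps)|M|-4\eps|D|\geq(\alpha+\beta-3\eps)|M|-4\eps|D|,
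\]
where the second step uses (b). The good indices outside $M$ are not in $Y$, so
\[
\sum_{p\in D\setminus M}c(p)\geq(\mu(\bar C)-\eps)|D\setminus M|-2\eps|D|.
\]
Since $\mu(\bar C)=\dens(A+B+q\Z^d)$, adding the last two inequalities proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:Main}}

Let $\rho$ stand for either $\ldens$ or $\tdens$. Put $\alpha:=\rho(A)$, $\beta:=\rho(B)$ and $C:=A+B$. Fix $0<\eps<1/2$ and let $q,T$ be given by Theorem \ref{th:Finite}. We first show that
\begin{equation}\label{eq:Lower}
\rho(C)\geq\theta:=\min\{\alpha+\beta,\ \dens(C+q\Z^d)\}-12\eps.
\end{equation}

Translate $A$ by an element of $q\Z^d$ so that each class in $\bar A$ has a representative in $A\cap\N^d$, and then discard the points outside $\N^d$. Do the same for $B$. This preserves $\alpha$, $\beta$, $\bar A$ and $\bar B$, and does not increase $\rho(C)$. So in proving \eqref{eq:Lower} we may assume $A,B\subseteq\N^d$. Hypothesis (a) of Theorem \ref{th:Finite} then holds whenever all the $N_i$ are large.

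Let $F$ be a union of boxes whose $i$th sides are at least $n_i$, and let $R$ be the union of the $TN$-cells contained in $F$. Then $R$ is a downset containing every $x\in F$ with $x+TN\in F$, so
\begin{equation}\label{eq:Trim}
|F\setminus R|\leq|F|\sum_{i=1}^d TN_i/n_i.
\end{equation}

\emph{The case $\rho=\ldens$.} Fix a vector $N$ of multiples of $q$, so large that (a) holds and that (b) holds, with $\alpha-\eps$ and $\beta-\eps$, for all $N$-staircases. Theorem \ref{th:Finite} and \eqref{eq:Trim} give $|C\cap F|\geq\theta|F|$ for all $F\in\mathcal F(n)$, once $n$ is large. This proves \eqref{eq:Lower}.

\emph{The case $\rho=\tdens$.} Fix $L$, and take sets $F_s=Q_{s,1}\cup\dots\cup Q_{s,L}$ with $|C\cap F_s|/|F_s|\to\ldens_L(C)$, where all sides of the boxes $Q_{s,u}$ tend to infinity with $s$. Pass to a subsequence along which every ratio of corresponding sides of $Q_{s,u}$ and $Q_{s,v}$ converges in $[0,\infty]$. Call $u$ and $v$ equivalent if these $d$ limits are all finite and nonzero. For inequivalent $u$ and $v$ we have $|Q_{s,u}\cap Q_{s,v}|=o(|F_s|)$. It is therefore enough to prove $|C\cap F|\geq\theta|F|$, for large $s$, when $F$ is the union of the boxes in one equivalence class.

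Let $n_i$ be the least $i$th side among these boxes, and put $N_i:=q\lfloor\eps n_i/(dTq)\rfloor$. As $s\to\infty$, each $N_i$ tends to infinity, while the number of $N$-cells in $F$ is bounded by some $L'$. So every $N$-staircase in $F$ is a union of at most $L'$ boxes with large sides. Since $\ldens_{L'}\geq\tdens$, hypothesis (b) holds with $\alpha-\eps$ and $\beta-\eps$ for large $s$. Theorem \ref{th:Finite} and \eqref{eq:Trim} give $|C\cap F|\geq\theta|F|$. This proves \eqref{eq:Lower} in both cases.

\smallskip
We return to the original sets and assume $\rho(C)<\alpha+\beta$. For small $\eps$, \eqref{eq:Lower} forces
\[
\dens(C+q\Z^d)<\alpha+\beta\leq\dens(A+q\Z^d)+\dens(B+q\Z^d).
\]
Let $H$ be the stabilizer of $C+q\Z^d$ in $\Z^d$. Then $C+H=C+q\Z^d$, and Theorem \ref{th:KS}(i) gives conclusion (ii).

Let $z\in\N^d$ lie in $(C+H)\setminus C$. The sets $A$ and $z-B$ are disjoint, and both lie in $W:=(A+H)\cup(z-B+H)$. The two parts of $W$ share a coset of $H$, so
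\[
\dens(W)\leq\dens(A+H)+\dens(B+H)-\dens(H)=\dens(C+H)<\alpha+\beta.
\]
The box $\{z\}^\downarrow$ is preserved by $x\mapsto z-x$. As $\min_iz_i\to\infty$, the proportions of this box occupied by $A$ and $z-B$ are at least $\alpha-o(1)$ and $\beta-o(1)$, whereas the proportion occupied by $W$ is at most $\dens(C+H)+o(1)$. Thus $\min_iz_i$ is bounded. This is conclusion (iii), and (i) follows from it. \qed

\section{Counterexamples}\label{sec:Examples}

\subsection{Proof of Theorem \ref{th:Boxes}}

It suffices to treat $d=2$, since $\ldens_L(E\times\N^{d-2})=\ldens_L(E)$ for $E\subseteq\N^2$. We will remove a row of squares along an antidiagonal from a set of density $1/2$, and fill in the squares just above them. Each corner of a downset can then detect a net loss of only one square, while the sumset loses points in all of them.

Put $k:=2L+1$, and fix an integer $w>k$ so large that
\begin{equation}\label{eq:w}
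\frac{k}{2w^2}>\frac{L}{(w-k)^2}.
\end{equation}
Put $e:=2w-1-k$. Among the real unit squares $[i,i+1)\times[j,j+1)$ with $0\leq i,j<w$, let $E$ be the union of the $k$ squares with $i+j=e$, and let $U$ be the union of the $k-1$ squares with $i+j=e+1$.

Let $Q=[0,x)\times[0,y)$ be a real rectangle. Let $\xi_i$ be the length of $[i,i+1)\cap[0,x)$, and $\eta_j$ the length of $[j,j+1)\cap[0,y)$. Since $\xi_i$ is nonincreasing in $i$,
\[
\operatorname{area}(E\cap Q)-\operatorname{area}(U\cap Q)=\sum_{i=w-k}^{w-2}(\xi_i-\xi_{i+1})\eta_{e-i}+\xi_{w-1}\eta_{w-k}\in[0,1].
\]
If $F$ is a union of at most $L$ such rectangles, then $1_F$ is the sum of the indicators of the maximal ones, minus the indicators of the intersections of consecutive maximal ones. Hence
\begin{equation}\label{eq:Net}
\operatorname{area}(E\cap F)-\operatorname{area}(U\cap F)\leq L.
\end{equation}

For $s\geq1$ put $n_s:=w^{s^2}$, and let $E_s$ and $U_s$ be the sets of lattice points in the dilates $n_sE$ and $n_sU$. These sets are pairwise disjoint. Define
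\[
A:=\Bigl((2\N\times\N)\setminus\bigcup_sE_s\Bigr)\cup\bigcup_sU_s.
\]

Let $F\in\mathcal F_L(n)$ with $n$ large, and let $s$ be the largest index for which $F$ meets $E_s$. Then $s\to\infty$ as $n\to\infty$, and $|F|\geq(w-k)^2n_s^2$. At least half the points of $F$ have even first coordinate, and the sets $E_{s'}$ with $s'<s$ contain $o(n_s^2)$ points. So \eqref{eq:Net} gives
\[
|A\cap F|\geq\tfrac12|F|-\tfrac12\bigl(|E_s\cap F|-|U_s\cap F|\bigr)-o(n_s^2)\geq\tfrac12|F|-\tfrac12Ln_s^2-o(n_s^2).
\]
Thus $2\ldens_L(A)\geq1-L/(w-k)^2$.

Now suppose $z\in E_s\cap(A+A)$ has odd first coordinate. Then $z=a+u$ with $a\in A$ and $u\in U_{s'}$ for some $s'$. No point of $U_{s'}$ with $s'\geq s$ lies below a point of $E_s$, so $s'<s$. Since $a\notin E_s$, the point $z$ is within distance $2wn_{s-1}=o(n_s)$ of the boundary of $n_sE$. Consequently $A+A$ misses at least $(k/2-o(1))n_s^2$ points of the square $[0,wn_s)^2$. By \eqref{eq:w},
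\[
\ldens_L(A+A)\leq1-\frac{k}{2w^2}<2\ldens_L(A).
\]
Finally, $A+A\supseteq A$ contains arbitrarily large squares, so it meets every coset of every finite index subgroup. \qed

\subsection{Proof of Proposition \ref{prop:Mann}}

Let $a$ be a large integer and $n:=4a$. For $0\leq i\leq3n$, \emph{level $i$} is the set of points of $\{0,\dots,n\}^3$ with coordinate sum $i$; let $r_i$ be its size. Let $R_j$ be the union of levels $0,\dots,j$, and put $R:=R_{8a}$. Let $B$ be the union of levels $0$, $a-1$ and $7a$. Let $A$ be $R$ with levels $8a$, $7a+1$ and $a$ removed. Then $A+B$ misses level $8a$. With
\[
\delta:=\frac{r_{8a}-1}{|R|-1}\qquad\text{and}\qquad\gamma:=1-\delta,
\]
we therefore have $(A+B)(R)<\gamma(|R|-1)$.

It remains to show that $\Delta(F):=A(F)+B(F)-\gamma(|F|-1)$ is nonnegative for every nonempty downset $F\subseteq R$. A product of chains has the normalized matching property \cite[Chapter 4]{Anderson}, so the proportion of level $i$ lying in $F$ is nonincreasing in $i$. Hence $\Delta(F)$ is a convex combination of the numbers $\Delta(R_j)$ with $0\leq j\leq8a$.

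On $R\setminus\{0\}$, the function $1_A+1_B-1$ equals $1$ on levels $a-1$ and $7a$, equals $-1$ on levels $a$, $7a+1$ and $8a$, and vanishes elsewhere. We have $r_i=r_{3n-i}$, and $r_i-r_{i-1}=i+1-3\max\{0,i-n\}$ for $1\leq i\leq2n$. Thus
\[
r_a-r_{a-1}=a+1,\qquad r_{7a}-r_{7a+1}=r_{5a}-r_{5a-1}=2a+1.
\]
For $j<a$ it is clear that $\Delta(R_j)\geq0$. For $a\leq j<8a$ we have $\Delta(R_j)\geq\delta(|R_a|-1)-(a+1)$. This is positive for large $a$, since $\delta$ has order $1/a$ and $|R_a|$ has order $a^3$. Lastly,
\[
\Delta(R_{8a})=-(a+1)+(2a+1)-r_{8a}+(r_{8a}-1)=a-1\geq0.
\]
This completes the proof. \qed

\end{document}
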